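\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A local limit theorem for Smoluchowski's coagulation equations with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamic scaling hypothesis predicts that solutions of Smoluchowski's discrete coagulation equations behave like $c_k(t)\approx s(t)^{-2}\Phi(k/s(t))$. We study this pointwise statement for a large class of kernels of degree less than one, which contains the Brownian, free-molecular, sum and product kernels. No smallness condition is imposed, and the mass is the only moment assumed finite. We prove an $H^1$ estimate in self-similar variables that is uniform in time. It implies that the rescaled densities $s^2c_k$ are precompact for uniform convergence away from zero, that all their limits are strictly positive, and that the weak and pointwise forms of the scaling hypothesis are equivalent. As an application we obtain pointwise dynamic scaling for $K(i,j)=i^\lambda+j^\lambda$, $0<\lambda\le 1/2$. The proof combines a coupling of tagged clusters with a weighted energy estimate.
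\end{abstract}

\section{Introduction}

Smoluchowski's equations \cite{Smo16} describe clusters of identical units that grow by binary mergers. The density $c_k(t)$ of clusters of size $k\in\N=\{1,2,\dots\}$ solves
\begin{equation}\label{smolu}
\dot c_k=\frac12\sum_{j<k}K(k{-}j,j)c_{k-j}c_j-c_k\sum_{j\ge1}K(k,j)c_j ,
\end{equation}
with a symmetric rate kernel $K$. The two standard kernels of aerosol physics are the Brownian and the free-molecular one,
\begin{equation}\label{examples}
\big(x^{1/3}+y^{1/3}\big)\big(x^{-1/3}+y^{-1/3}\big)\qquad\mbox{and}\qquad
\big(x^{1/3}+y^{1/3}\big)^2\big(x^{-1}+y^{-1}\big)^{1/2};
\end{equation}
see \cite{Ald99} for others. All our kernels satisfy $K(i,j)\le C(i+j)$, so mass-conserving solutions exist for all data of finite mass \cite{BC90}. By a solution we mean a family of nonnegative functions $c_k\in C^1([0,\infty))$ that satisfies \eqref{smolu} and $\sum_k kc_k(t)=1$ for all $t$.

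For a kernel of degree $\lambda<1$ the typical cluster size is
\[
s=s(t):=t^{1/(1-\lambda)} .
\]
In its classical form \cite{FW66,vDE88}, the dynamic scaling hypothesis is a statement about the individual densities:
\begin{equation}\label{pointwise}
s^2c_k(t)\to\Phi(x)\qquad\mbox{as } t\to\infty,\ k/s\to x>0 .
\end{equation}
Here $\Phi$ is a self-similar profile, that is, for all $\varphi\in C^1_c(0,\infty)$,
\begin{equation}\label{profile}
\int_0^\infty(x\varphi'-\varphi)\Phi\,dx=\frac{1-\lambda}2\iint K(x,y)\big(\varphi(x{+}y)-\varphi(x)-\varphi(y)\big)\Phi(x)\Phi(y)\,dx\,dy .
\end{equation}
Much of the later theory (see \cite{Ley03,MP04}) deals with the weak form
\begin{equation}\label{weak}
F(t,xs)\to\int_0^xy\Phi(y)\,dy,\qquad\mbox{where}\quad F(t,x):=\sum_{k\le x}kc_k(t).
\end{equation}
These two statements are related as the local and the integral limit theorem of probability theory. The weak form averages over about $s$ sizes and does not even imply that $s^2c_k$ is bounded.

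For solvable kernels both forms are understood. Weak convergence is characterized in \cite{MP04}. Pointwise convergence was proved by Kreer and Penrose \cite{KP94} and da Costa \cite{dC96} for the constant kernel, and by Menon and Pego \cite{MP05} for all three solvable kernels under optimal moment hypotheses. These proofs use a closed equation for the Fourier--Laplace transform. For other kernels, profiles exist \cite{FL05,EMR05} and their regularity has been studied in \cite{CM11}. Niethammer and Vel\'azquez \cite{NV14} started the perturbative theory near the constant kernel with a uniqueness theorem for profiles; its proof was corrected, under stronger assumptions, in \cite{NTV15}. Ca\~nizo and Throm \cite{CT21} proved convergence in weighted $L^1$ spaces for the continuous equation with bounded perturbations of the constant kernel. To our knowledge, neither \eqref{pointwise} nor the corresponding bound $c_k\le Cs^{-2}$ has been available for the kernels considered here.

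We assume that $K\in C^2([1,\infty)^2)$ is symmetric and that
\begin{equation}\label{K1}
C_0^{-1}x^\beta y^\alpha\le K(x,y)\le C_0x^\beta y^\alpha\quad\mbox{for } x\ge y\ge1,
\qquad 0<\beta<1,\quad \lambda:=\alpha+\beta<1,
\end{equation}
\begin{equation}\label{K2}
|x^my^n\partial_x^m\partial_y^nK(x,y)|\le C_0K(x,y)\qquad\mbox{for } m+n\le2 .
\end{equation}
The kernels \eqref{examples} have $(\alpha,\beta)=(-\frac13,\frac13)$ and $(-\frac12,\frac23)$. The class also contains the Brownian kernel for aggregates of any fractal dimension larger than one, and the kernels $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha\le\beta$ as in \eqref{K1}. Exact homogeneity is not required.

Since \eqref{pointwise} fails for data on a sublattice, we need an aperiodicity condition:
\begin{equation}\label{H}
\begin{cases}
\gcd\{k: c_k(0)>0\}=1&\mbox{if }\alpha\le0,\\
c_1(0)>0\ \mbox{ and }\ K(1,j)\le K(k,j)\mbox{ for all } j,k\in\N&\mbox{if }\alpha>0 .
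\end{cases}
\end{equation}
The first condition is necessary. The second holds for nondecreasing kernels whenever monomers are present initially.

\begin{theorem}\label{T.H1}
Assume \eqref{K1}--\eqref{H} and let $c$ be a solution of \eqref{smolu}. Then there are $p,C>0$ such that
\[
\sum_{k\ge1}\min\Big(\frac ks,1\Big)^{p}\,|c_k(t)-c_{k-1}(t)|^2\le Cs^{-5}\qquad\mbox{for all } t\ge1\qquad(c_0:=0).
\]
\end{theorem}

The power $s^{-5}$ is the one dictated by \eqref{pointwise}. To state the consequences, let $f_t$ be the piecewise linear function with $f_t(k/s)=s^2c_k(t)$ for $k\ge0$.

\begin{theorem}\label{T.LLT}
Under the same assumptions the following holds.
\begin{enumerate}
\item[(a)] Every sequence $t_n\to\infty$ has a subsequence along which $f_{t_n}$ converges in $L^1(x\,dx)$ and uniformly on $[a,\infty)$ for each $a>0$. Every limit $\Phi$ has mass one, belongs to $H^1_{loc}(0,\infty)$ and is strictly positive. In particular, for $0<a<b$ and large $t$,
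\[
C_{a,b}^{-1}\,s^{-2}\le c_k(t)\le C_{a,b}\,s^{-2}\qquad\mbox{for all } as\le k\le bs .
\]
\item[(b)] If $F(t,xs)$ converges for almost every $x$ as $t\to\infty$, then there is only one such limit $\Phi$, and
\begin{equation}\label{LLT}
\sup_{k\ge as}\big|s^2c_k(t)-\Phi(k/s)\big|\le C_a\,\sup_{x>0}\Big|F(t,xs)-\int_0^xy\Phi(y)\,dy\Big|^{1/3}\to0 .
\end{equation}
If moreover $K$ is homogeneous, then $\Phi$ satisfies \eqref{profile}.
\end{enumerate}
\end{theorem}

Thus \eqref{pointwise} always holds up to constant factors, and \eqref{pointwise} and \eqref{weak} are equivalent. We do not prove \eqref{weak}, or uniqueness of profiles, for the whole class \eqref{K1}--\eqref{K2}. To illustrate Theorem \ref{T.LLT}, we verify \eqref{weak} for one non-solvable family in the Appendix.

\begin{cor}\label{C.sum}
Let $K(x,y)=x^\lambda+y^\lambda$ with $0<\lambda\le\frac12$. There is a positive self-similar profile $\Phi$ such that \eqref{LLT} holds for every solution with $\gcd\{k:c_k(0)>0\}=1$.
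\end{cor}

The proof is organized as follows. Section \ref{S.apriori} shows that the mass is located at sizes of order $s$ and gives lower bounds on the supply of smaller clusters. The main step is in Section \ref{S.Fourier}, where we prove that the Fourier transform of the mass distribution decays like $(s|\xi|)^{-\gamma}$, uniformly in time. In place of a closed equation for this transform we use the tagged cluster process of Deaconu, Fournier and Tanr\'e \cite{DFT02}. We extract independent coin tosses from its jumps, in the spirit of McDonald's Bernoulli part of a sum of independent variables \cite{McD79}. The exponent $\gamma$ is too small for Fourier inversion, but it makes the gain term of lower order in the energy estimate of Section \ref{S.reg}. Smoothing by the gain term is used in a similar way for the Boltzmann equation \cite{MV04}. Here the rescaling has to be overcome in addition, which is done by the weight for $k\lesssim s$ and by the loss term for $k\gg s$. Theorem \ref{T.LLT} is deduced in Section \ref{S.LLT}.

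\bigskip
Throughout, $C$ and $\kappa$ are large and small positive constants. They may depend on $K$ and on the solution, and may change from line to line.

\section{A priori estimates}\label{S.apriori}

\subsection{The typical cluster size}

The mass distribution $\mu_k:=kc_k$ satisfies
\begin{equation}\label{mueq}
\dot\mu_k=\sum_{j<k}K(k{-}j,j)c_j\,\mu_{k-j}-\mu_k\sum_jK(k,j)c_j ,
\end{equation}
so that $F$ is nonincreasing in time, with
\begin{equation}\label{flux}
-\partial_tF(t,x)=\sum_{k\le x<k+j}\mu_kK(k,j)c_j .
\end{equation}
Since $K(i,j)\le Cij$, we have $\sum_{i,j}K(i,j)c_ic_j\le C$ and $\sum_k|\dot c_k|\le C$. This justifies testing \eqref{smolu} with bounded sequences. Estimates of the following type are well known, cf.\ \cite{FL05,NV11}.

\begin{lemma}\label{L.upper}
For all $t,x>0$,
\begin{equation}\label{Fbound}
F(t,x)\le C\,\frac{x^{1-\lambda}}t=C\Big(\frac xs\Big)^{1-\lambda},
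\end{equation}
\begin{equation}\label{moments}
\sum_{j\le x}j^{1+\alpha}c_j\le C\,\frac{x^{1-\beta}}t,\qquad \sum_{j>x}j^\alpha c_j\le C\,\frac{x^{-\beta}}t .
\end{equation}
Moreover $F(t,Rs)\to1$ as $R\to\infty$, uniformly in $t\ge1$. In particular there is $R_0\ge1$ with
\begin{equation}\label{bulk}
\sum_{s/R_0\le k\le R_0s}\mu_k(t)\ge\frac78\qquad\mbox{for } t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_y(t)=F(t,y)-F(t,y/2)$. Keeping only $j,k\in(y/2,y]$ in \eqref{flux} gives $-\partial_tF(t,y)\ge\kappa y^{\lambda-1}m_y^2$. We sum over $y=2^{-n}x$, $n\ge0$, and use the Cauchy--Schwarz inequality in time:
\[
F(t,x)\le\sum_y\frac2t\int_{t/2}^tm_y\,dt'\le C\Big(\frac{x^{1-\lambda}F(t/2,x)}t\Big)^{1/2}.
\]
Thus $u(t)=tx^{\lambda-1}F(t,x)$ satisfies $u(t)\le Cu(t/2)^{1/2}$. Since $u(t)\to0$ as $t\to0$, we get $u\le C^2$. This is \eqref{Fbound}, and \eqref{moments} follows by dyadic summation.

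Next let $W_z=\sum_k\min(k,z)c_k$. For $z\ge s$ we obtain from \eqref{smolu} and \eqref{moments}
\[
-\dot W_z\le C\sum_{k>z/2}k^\beta c_k\sum_jj^\alpha\min(j,z)c_j\le Cz^{\beta-1}(s^\alpha+z^\alpha).
\]
We take $z=Rs(t)$ and integrate over $(0,t)$. For $t,R\ge1$ this yields
\[
\tfrac12\big(1-F(t,2z)\big)\le 1-W_z(t)\le1-W_R(0)+C\big(R^{\beta-1}+R^{\lambda-1}\big),
\]
which tends to zero as $R\to\infty$.
\end{proof}

\begin{rem}
Theorems \ref{T.H1} and \ref{T.LLT} do not extend to $\beta<0$. For $K=(x+y)^\lambda$ with $\lambda<0$, the bound \eqref{Fbound} still holds and gives $\sum_jc_j\le C/s$. Hence $c_k(t)\ge c_k(0)\exp(-C(k/s)^\lambda)$. At the time when $s=k$ we get $f_t(1)\ge\kappa k^2c_k(0)$, which is unbounded for suitable data of finite mass.
\end{rem}

\subsection{The tagged cluster}

Let $X_t$ be the Markov process with initial law $\mu(0)$ that jumps from $k$ to $k+j$ at rate $K(k,j)c_j(t)$. Its forward equation is the triangular linear system \eqref{mueq}, so $\PP(X_t=k)=\mu_k(t)$. Since $\sum_k\mu_k=1$, it does not explode.

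\begin{lemma}\label{L.survival}
For each $L\ge1$ there is $\kappa_L>0$ such that $F(t,h)\ge\kappa_L$ whenever $h\ge2R_0$ and $s(t)\le Lh$.
\end{lemma}

\begin{proof}
We may assume $s(t)=Lh$. Define $t_0\ge1$ by $s(t_0)=h/(2R_0)$. By \eqref{bulk}, $X_{t_0}\in[h/(2R_0^2),h/2]$ with probability at least $7/8$, and we condition on this event. Let $\delta<1/(2R_0^2)$. For $h/(2R_0^2)\le k\le h$,
\[
\sum_{j\le\delta h}jK(k,j)c_j(t')\le\frac{C\delta^{1-\beta}h}{t'},\qquad
\sum_{j>\delta h}K(k,j)c_j(t')\le\sup_{j>\delta h}\frac{K(k,j)}j\le C_\delta h^{\lambda-1}.
\]
Suppress all jumps larger than $\delta h$ after time $t_0$, and stop the process when it exceeds $h$. Its expected increase on $[t_0,t]$ is at most $C\delta^{1-\beta}h\log(t/t_0)$, which is below $h/4$ for small $\delta=\delta(L)$. Hence it does not exceed $h$ with probability at least $1/2$. Along any such path, the probability that none of the suppressed jumps occurs is at least $\exp(-C_\delta h^{\lambda-1}t)=\exp(-C_\delta L^{1-\lambda})$.
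\end{proof}

\subsection{Small clusters in the case $\alpha>0$}

For $\alpha>0$ small clusters are absorbed slowly. As a result, the bound \eqref{Fbound} is nearly attained again and again at every scale.

\begin{lemma}\label{L.recurrence}
Let $\alpha>0$. There are $\theta,\delta\in(0,1)$ and $n,\Lambda_0>0$ with the following property. If $h\ge1/\pi$ and $\Lambda:=s(t)/h\ge\Lambda_0$, then there is $t_1\le t/2$ with $s(t_1)\ge\Lambda^\theta h$ and
\begin{equation}\label{supply}
\sum_{\delta h\le j\le\pi h}j^\lambda c_j(t')\ge\frac1{t_1(\log\Lambda)^n}\qquad\mbox{for } t'\in[t_1,2t_1].
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge R_0$ define $t_y$ by $s(t_y)=y/R_0$, and for $t\ge t_y$ set
\[
H(t)=\frac1y\int_y^{2y}\log\big(ty^{\lambda-1}F(t,x)\big)\,dx .
\]
This is finite, because a positive $c_k$ stays positive. By Lemma \ref{L.upper}, $H\le C$ and $H(t_y)\ge-C$. We claim that
\begin{equation}\label{Hineq}
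t\dot H\ge1-a(t),\qquad a(t):=Cty^\alpha\sum_{j>y/2}j^\beta c_j .
\end{equation}
Consider \eqref{flux} for $x\in[y,2y]$. In the terms with $j\ge k$ we have $j>y/2$ and $K(k,j)\le Cy^\alpha j^\beta$, so their sum is at most $CF(t,x)y^\alpha\sum_{j>y/2}j^\beta c_j$. In the terms with $j<k$ we have $y/2<k\le2y$. We divide these by $F(t,x)\ge F(t,k)$ and average over $x$, noting that the condition $k\le x<k+j$ confines $x$ to an interval of length $j$. The result is at most
\[
\sum_{y/2<k\le2y}\frac{\mu_k}y\sum_{j<k}\frac{K(k,j)\mu_j}{F(t,k)}\le Cy^\alpha\sum_{k>y/2}k^\beta c_k .
\]
This proves \eqref{Hineq}.

By \eqref{Fbound}, sizes $j\sim x$ contribute at most $C(y/x)^\alpha$ to $a$. Hence $a\le C$, and for $y=\eps h$,
\[
a(t)\le C\eps^\alpha+C\eps^{\lambda-1}\,th^{\lambda-1}F(t,h).
\]
We fix $\eps$ and then $\kappa_0$ such that $a(t)\le\frac12$ whenever $F(t,h)\le\kappa_0h^{1-\lambda}/t$.

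Let $h\ge h_0:=R_0/\eps$. Suppose that $F(t',h)\le\kappa_0h^{1-\lambda}/t'$ for all $t'$ with $\Lambda^{2\theta}h\le s(t')\le\Lambda h$. Then \eqref{Hineq} gives
\[
C\ge H(t)\ge-C-C\theta\log\Lambda+\tfrac12(1-\lambda)(1-2\theta)\log\Lambda ,
\]
which is impossible for small $\theta$ and large $\Lambda$. So the opposite inequality holds at one such time, which we call $2t_1$. As $F$ is nonincreasing in time, \eqref{Fbound} shows that $F(t',h)-F(t',\delta h)\ge\kappa h^{1-\lambda}/t_1$ on $[t_1,2t_1]$ if $\delta$ is small. This implies \eqref{supply}.

Now let $h<h_0$. By \eqref{H} and $c_1\le C/t$, the ratios $r_k=c_k/c_1$ satisfy
\[
\dot r_k\le \frac{C_k}t\sum_{j<k}r_jr_{k-j}.
\]
By induction $r_k\le C_k(\log t)^{k-1}$ for $t\ge2$, and so $F(t,h_0)\le C(\log t)^{h_0}c_1(t)$. We apply the previous paragraph with $h_0$ in place of $h$. Since now $\log t\le C\log\Lambda$, the term $j=1$ alone gives \eqref{supply}, provided that $\delta\le1/h_0$ and $n=h_0+1$.
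\end{proof}

\section{Decay of the Fourier transform}\label{S.Fourier}

For $\chi\colon\N\to\R$ we set $[\chi]_s:=\sup_k|\chi(k)|+s\sup_k|\chi(k{+}1)-\chi(k)|$.

\begin{prop}\label{P.Fourier}
There are $\gamma\in(0,1)$ and $C>0$ such that for all $t\ge1$, $|\xi|\le\pi$ and all $\chi$,
\[
\Big|\sum_k\mu_k(t)\chi(k)e^{i\xi k}\Big|\le C(1+s|\xi|)^{-\gamma}[\chi]_s .
\]
\end{prop}

\subsection{A coupling}

Fix $t_1\ge1$ and $1\le z\le s(t_1)$. Let $\Pi_t(j,j')\ge0$ be defined for $t\ge t_1$ and integers $j,j'\ge0$, measurable in $t$, with $\int_{t_1}^\infty\sum_{j,j'}\Pi_t\,dt<\infty$. We call $\Pi$ \emph{admissible} if
\[
\nu_t(j):=\frac12\sum_{j'}\big(\Pi_t(j,j')+\Pi_t(j',j)\big)\le K(k,j)c_j(t)\qquad\mbox{for all } k\ge z,\ j\ge1 .
\]
We take the following independent objects:
\begin{itemize}
\item an initial size $X_{t_1}=Y_{t_1}$ with law $\mu(t_1)$;
\item a Poisson process of \emph{marks} $(T_n,J_n,J_n')_{n\le N}$ with intensity $\Pi_t\,dt$;
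\item fair coins $\epsilon_n\in\{0,1\}$;
\item a Poisson process of points $(t,j,u)\in(t_1,\infty)\times\N\times(0,\infty)$ with unit intensity.
\end{itemize}
Suppose that $X_{t_1}\ge z$. At a point $(t,j,u)$, each of $X$ and $Y$ makes an \emph{ordinary} jump of size $j$ if its current value $k$ satisfies $u\le K(k,j)c_j(t)-\nu_t(j)$. In addition, at time $T_n$ the process $Y$ jumps by $J_n$ and $X$ jumps by $J_n+\epsilon_n(J_n'-J_n)$. If $X_{t_1}<z$, we ignore the marks, use the rates $K(k,j)c_j(t)$ and put $Y=X$.

Then $X$ is a version of the tagged cluster. The process $Y$ does not depend on the coins. It equals $X$ when all $N$ coins vanish, so it does not explode either. We set
\[
S_t=\sum_{T_n\le t}\epsilon_n(J_n'-J_n)
\]
and denote by $\mathcal M$ the $\sigma$-field generated by the marks and the coins. The next lemma shows that $X\approx Y+S$ for all times.

\begin{lemma}\label{L.coupling}
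Let $0<\eta\le\ell\le z/4$ and
\[
e_t(k):=\frac{\mathbf 1_{k\ge z}}k\sum_jK(k,j)\min\Big(\frac j\eta,1\Big)c_j(t).
\]
On the event $\{\sup_t|S_t|\le\ell\}$ we have, both for $Z=X$ and for $Z=Y$,
\begin{equation}\label{failure}
\PP\Big(X_{t_1}\ge z,\ \sup_{t\ge t_1}|X_t-Y_t-S_t|>\eta\ \Big|\ \mathcal M\Big)\le C\ell\int_{t_1}^\infty\EE\big(e_t(Z_t)\,\big|\,\mathcal M\big)\,dt .
\end{equation}
Furthermore,
\begin{equation}\label{eint}
\int_{t_1}^\infty\sum_k\mu_k(t)e_t(k)\,dt\le C\eta^{-\beta}z^{\beta-1}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $X-Y-S$ changes only when exactly one of the two processes makes an ordinary jump. Let $\tau$ be the first time at which its modulus exceeds $\eta$. Before $\tau$ we have $X,Y\ge z$ and $|X-Y|\le2\ell\le z/2$. By \eqref{K2}, unmatched jumps of size $j$ then occur at rate
\[
|K(X,j)-K(Y,j)|\,c_j\le C\ell\,Z^{-1}K(Z,j)c_j .
\]
If $\tau<\infty$, the sum of $\min(j/\eta,1)$ over the unmatched jumps in $(t_1,\tau]$ is at least one. Taking the conditional expectation of this sum gives \eqref{failure}.

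In the double sum $\sum_k\mu_ke_t(k)$, the terms with $j>k\ge z$ are dominated, by symmetry, by those with $j\le k$. Hence \eqref{moments} gives
\[
\sum_k\mu_ke_t(k)\le C\sum_{k\ge z}k^\beta c_k\sum_jj^\alpha\min\Big(\frac j\eta,1\Big)c_j\le\frac{C\eta^{-\beta}}t\sum_{k\ge z}k^\beta c_k .
\]
With $\omega=\frac12\min(1-\beta,1-\lambda)$ we have $F(t,x)\le C(x/s)^\omega$, so the last sum is at most $Cz^{\beta-1}(z/s)^\omega$. Integration in time proves \eqref{eint}.
\end{proof}

\subsection{Pairs of partners in the case $\alpha\le0$}

For $\alpha\le0$, assumption \eqref{K1} gives
\begin{equation}\label{Klower}
K(k,j)c_j\ge C_0^{-1}j^{\lambda-1}\mu_j\qquad\mbox{for all } j,k .
\end{equation}
Clusters of size $1/\xi$ may now die out quickly. We show that before doing so they leave a permanent trace in the sizes of the large clusters.

\begin{lemma}\label{L.pairs}
Let $\alpha\le0$. There are $C,D,L>0$ such that the following holds for all $\xi\in(0,\pi]$ and $h=1/\xi$. For $s(t)\ge Lh$ there is a probability measure $Q_t$ on $\N^2$, measurable in $t$, whose marginals are at most $C\mu(t)$ and which is supported on pairs with
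\[
j,j'\le2R_0s,\qquad|j'-j|\le Dh,\qquad\dist\big(\xi(j'-j),2\pi\Z\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Given $D\ge2$, let $L=L(D)$ be large and put $s(t_1)=Lh$, $z=\sqrt L\,h$. Suppose that we have admissible marks of the form $(0,j)$ on $[t_1,2t_1]$, with $\EE N\le\frac12$, such that
\[
\mathcal A=\big\{S_\infty\le Dh,\ \dist(\xi S_\infty,2\pi\Z)\ge1\big\}
\]
has probability at least $\kappa_1>0$, independently of $\xi$. We allow $\kappa_1$ to depend on $L$.

Since $J_n=0$, the process $Y$ is independent of $\mathcal M$. It equals $X$ on $\{N=0\}$, an event of probability at least $\frac12$. Therefore the law of $Y_t$ is at most $2\mu(t)$. We apply \eqref{Fbound} and Lemma \ref{L.coupling} with $Z=Y$, $\ell=Dh$ and $\eta=h/2$. Conditionally on $\mathcal A$, the probability that $X_{t_1}<z$ or $\sup|X-Y-S|>h/2$ is at most
\[
CL^{-(1-\lambda)/2}+CDL^{-(1-\beta)/2}\le\tfrac14
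\]
by the choice of $L(D)$. Note that $\kappa_1$ does not enter this bound. By \eqref{bulk} we also have $\PP(Y_t>R_0s\,|\,\mathcal A)\le\frac14$. For $t\ge2t_1$ let $Q_t$ be the law of $(Y_t,X_t)$, conditioned on $\mathcal A$ and on the absence of these exceptional events. The conditioning event has probability at least $\kappa_1/2$. So $Q_t$ has the stated properties after enlarging $D$ and $L$. It remains to construct the marks.

If $h\ge2R_0$, we take $D=2$. By Lemma \ref{L.survival} and \eqref{Fbound} there is $\delta>0$ such that $F(t,h)-F(t,\delta h)\ge\kappa$ on $[t_1,2t_1]$. We let marks arrive at total rate $\kappa'/t_1$, with $j$ distributed on $(\delta h,h]$ proportionally to $\mu_j(t)$. By \eqref{Klower} this is admissible for a small constant $\kappa'$. With a probability independent of $h$, there are exactly $\lceil1/\delta\rceil$ marks and the coins select the shortest initial segment whose sum is at least $h$. Then $h\le S_\infty\le2h$, so $\mathcal A$ occurs.

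If $h<2R_0$, we choose by \eqref{H} a finite set $I$ of sizes with $c_j(0)>0$ and $\gcd I=1$. For each $\xi\in[1/(2R_0),\pi]$ there is $j\in I$ with $\xi j\notin2\pi\Z$, and then $n\in\N$ with $\dist(\xi nj,2\pi\Z)>1$. By compactness we can achieve $n\le n_0$. We take $D=\pi n_0\max I$. Then $t_1$ is bounded, so $c_j\ge\kappa$ on $[t_1,2t_1]$. Marks $(0,j)$ at a small constant rate are therefore admissible, and $S_\infty=nj$ with probability bounded below.
\end{proof}

\subsection{Proof of Proposition \ref{P.Fourier}}

We may assume that $\xi>0$, that $[\chi]_s=1$ and that $\Lambda:=s(t)\xi$ is large. Let $h=1/\xi$. We claim that there are constants $\theta,q\in(0,1)$ and $\kappa_0,D>0$, a time $t_1<t$ with $s(t_1)\ge\Lambda^\theta h$, and marks on $[t_1,t]$ that are admissible for $z=\Lambda^{\theta/2}h$ and satisfy
\begin{equation}\label{marks}
\EE N=\kappa_0\log\Lambda,\qquad|J_n'-J_n|\le Dh,\qquad\big|\cos\big(\xi(J_n'-J_n)/2\big)\big|\le q .
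\end{equation}

If $\alpha\le0$, we take $s(t_1)=\Lambda^{1/2}h$ and $\Pi_{t'}=\kappa Q_{t'}/t'$. This is admissible for small $\kappa$ by Lemma \ref{L.pairs} and \eqref{Klower}.

If $\alpha>0$, we take $t_1$ from Lemma \ref{L.recurrence}. On $[t_1,2t_1]$ we let marks $(0,j)$ arrive at total rate $(\log\Lambda)/t_1$, with $j\in[\delta h,\pi h]$ distributed proportionally to $j^\lambda c_j$. By \eqref{supply}, $\nu(j)\le(\log\Lambda)^{n+1}j^\lambda c_j$. On the other hand, $K(k,j)\ge\kappa\Lambda^{\theta\beta/2}j^\lambda$ for these $j$ and $k\ge z$. So the marks are admissible, and \eqref{marks} holds because $\delta\le\xi j\le\pi$.

Now put $\sigma=\theta(1-\beta)/8$, $\ell=\Lambda^\sigma h$ and $\eta=\Lambda^{-\sigma}h$. Then
\[
\PP(X_{t_1}<z)\le C\Lambda^{-\theta(1-\lambda)/2},\qquad\PP(DhN>\ell)\le C\Lambda^{-\sigma}\log\Lambda .
\]
By Lemma \ref{L.coupling} with $Z=X$, the probability that neither event occurs but $|X_t-Y_t-S_t|>\eta$ is at most $C\ell\eta^{-\beta}z^{\beta-1}\le C\Lambda^{-2\sigma}$. Outside these three events,
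\[
\big|\chi(X_t)e^{i\xi X_t}-\chi(Y_t)e^{i\xi(Y_t+S_t)}\big|\le\frac{2\ell}s+\xi\eta\le3\Lambda^{-\sigma}.
\]
Finally, the coins are independent of $Y$ and the marks. Averaging over them first, we find
\[
\big|\EE\,\chi(Y_t)e^{i\xi(Y_t+S_t)}\big|\le\EE\,q^N=\Lambda^{-\kappa_0(1-q)} .
\]
Since $X_t$ has law $\mu(t)$, the proposition follows.\qed

\section{Proof of Theorem \ref{T.H1}}\label{S.reg}

\subsection{The energy identity}

We attribute each merger to the larger cluster and treat very small partners separately. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\frac12]$ and $\zeta(r)+\zeta(1/r)=1$. For $0<\delta\le1/(8R_0)$ we put $\rho(x)=\delta xs/(x+s)$, which is increasing and comparable to $\delta\min(x,s)$. We define
\[
P(x,y)=K\,\zeta\Big(\frac y{\rho(x)}\Big),\qquad G(x,y)=K\,\zeta\Big(\frac yx\Big)-P,\qquad A(x,y)=K-P .
\]
These functions are nonnegative. The first is supported in $y\le2\rho(x)\le x/4$, the other two in $y\ge\rho(x)/2$, and $G$ also in $y\le2x$. For each $B\in\{P,G,A\}$ we have $|x^my^n\partial_x^m\partial_y^nB|\le CK$ for $m+n\le2$, uniformly in $\delta$ and $t$. Equation \eqref{smolu} becomes
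\[
\dot c_k=\sum_jc_j\Big[(P+G)(k{-}j,j)\,c_{k-j}-(P+A)(k,j)\,c_k\Big],
\]
where terms with a nonpositive size are zero.

Write $\nabla a_k=a_k-a_{k-1}$, $d=\nabla c$ and $B'(i,j)=B(i,j)-B(i{-}1,j)$. For $p\ge8$ and $R\ge R_0$, to be chosen, let
\[
w_k=\min\Big(\frac k{Rs},1\Big)^p,\qquad v_k=w_kd_k,\qquad E=\sum_kw_kd_k^2 .
\]
The function $E$ is locally Lipschitz for $t\ge1$, and
\begin{equation}\label{energy}
\frac12\dot E=\frac12\sum_k\dot w_kd_k^2-\sum_kw_kd_k^2\sum_jA(k,j)c_j+I_1+I_2+I_3+I_4
\end{equation}
with the absolutely convergent sums
\begin{align*}
I_1&=\sum_{i,j}c_jP(i,j)\,d_i(v_{i+j}-v_i),&
I_2&=\sum_{i,j}c_jP'(i,j)\,c_{i-1}(v_{i+j}-v_i),\\
I_3&=\sum_{i,j}c_jG(i,j)\,d_iv_{i+j},&
I_4&=\sum_{i,j}c_jc_{i-1}\big(G'(i,j)v_{i+j}-A'(i,j)v_i\big).
\end{align*}

The first two terms of \eqref{energy} provide the damping. For $k<Rs$ we have $t\dot w_k=-pw_k/(1-\lambda)$. For $k\ge Rs$ the partners in \eqref{bulk} give $t\sum_jA(k,j)c_j\ge\kappa(k/s)^\beta$, with $\kappa$ independent of $\delta$. We fix $R$ such that $\kappa R^\beta\ge4/(1-\lambda)$. Then the sum of the two terms is at most
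\begin{equation}\label{damping}
-\frac{4\tilde E}{(1-\lambda)t},\qquad\mbox{where}\quad\tilde E:=\sum_kw_kd_k^2\max\Big(\frac k{Rs},1\Big)^\beta\ge E .
\end{equation}

\subsection{Estimates of the remaining terms}

In this subsection and the next, $x$ runs through $1,2,4,\dots$, and $\|a\|_x$ is the $\ell^2$ norm of $a$ over $x/8\le k\le8x$. We abbreviate
\[
r_x=\min(x/s,1),\qquad\Omega_x=\max(x/s,1)^\beta .
\]

\begin{lemma}\label{L.terms}
For $t\ge1$,
\begin{align}
I_1+I_2&\le\frac{C_p\,\delta^{1-\beta}}t\sum_xw_x\|d\|_x\Big(\|d\|_x+\frac{\|c\|_x}x\Big),\label{I12}\\
|I_3|&\le\frac{C_{p,\delta}}t\sum_xw_x\Omega_x\,r_x^{\lambda-2}\,\|d\|_x^{2-\gamma}\Big(\frac{\|c\|_x}{sr_x}\Big)^\gamma,\label{I3}\\
|I_4|&\le\frac{C_{p,\delta}}t\sum_xw_x\Omega_x\,r_x^{\lambda-1}\,\|d\|_x\frac{\|c\|_x}x .\label{I4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{moments} and \eqref{K1} we have, for $k\ge1$ and $y\ge\max(\rho(x)/4,1)$,
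\begin{equation}\label{rates}
\frac1k\sum_{j\le4\rho(k)}jK(k,j)c_j\le\frac{C\delta^{1-\beta}}t,\qquad
\frac{K(x,y)}y\le C_\delta\,x^\beta\min(x,s)^{\alpha-1}=\frac{C_\delta}t\,\Omega_xr_x^{\lambda-1}.
\end{equation}

For $I_1$ we use
\[
2d_i(v_{i+j}-v_i)\le w_{i+j}d_{i+j}^2-w_id_i^2+(w_{i+j}-w_i)d_i^2
\]
and shift the index in the first term:
\[
2I_1\le\sum_kw_kd_k^2\sum_{j\le2\rho(k)}c_j\Big[P(k{-}j,j)-P(k,j)+P(k,j)\Big(\frac{w_{k+j}}{w_k}-1\Big)\Big].
\]
The bracket is at most $C_pjK(k,j)/k$, so $I_1\le C_p\delta^{1-\beta}E/t$. The same shift gives
\[
I_2=\sum_kv_k\sum_{j\le2\rho(k)}c_j\big[P'(k{-}j,j)c_{k-j-1}-P'(k,j)c_{k-1}\big].
\]
By telescoping, this bracket is bounded by
\[
\frac{CK(k,j)}k\sum_{l=1}^j\Big(|d_{k-l}|+\frac{c_{k-l}}k\Big).
\]
We sum over $k\in[x,2x)$, using the Cauchy--Schwarz inequality for each $l$. Then \eqref{I12} follows from the first estimate in \eqref{rates}.

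In $I_4$ only $i\ge2$ contributes. For such $i\in[x,2x)$ we have $|G'|+|A'|\le CK(x,j)/x$, and both vanish for $j<\rho(x)/4$. Moreover $i+j\le6x$ where $G'\neq0$. So \eqref{I4} follows from the Cauchy--Schwarz inequality, the second estimate in \eqref{rates} and $\sum_j\mu_j=1$.

For $I_3$ we separate variables. For $i\in[x,2x)$,
\[
G(i,j)=G(x,j)+\int_x^{2x}\mathbf 1_{a\le i}\,\partial_1G(a,j)\,da .
\]
Hence $G(i,j)/j$ is a superposition, of total weight two, of products $\mathbf 1_{a\le i}\,\chi(j)$. Each $\chi$ is supported in $[\rho(x)/2,4x]$. A derivative in $j$ costs a factor $C_\delta/\min(x,s)$, so \eqref{rates} gives
\[
[\chi]_s\le C_\delta\,t^{-1}\Omega_xr_x^{\lambda-2}.
\]
Let $b_k=w_k\psi(k/x)$, where $\psi$ is a fixed Lipschitz function that equals one on $[1,6]$ and is supported in $[\frac12,7]$. We may replace $v_{i+j}$ by $(bd)_{i+j}$. The sum over $j$ is now a convolution, so Plancherel's theorem and Proposition \ref{P.Fourier} yield
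\[
\Big|\sum_{a\le i<2x}d_i\sum_j\mu_j\chi(j)\,(bd)_{i+j}\Big|\le C[\chi]_s\,\|d\|_x\,\big\|(1+s|\xi|)^{-\gamma}\,\widehat{bd}\big\|_{L^2(-\pi,\pi)} .
\]
Since $(bd)_k=\nabla(bc)_k-c_{k-1}\nabla b_k$ and $|b|+x|\nabla b|\le C_pw_x$, we have
\[
\|\widehat{bd}\|_{L^2}\le C_pw_x\|d\|_x,\qquad
\big\|(1+s|\xi|)^{-1}\,\widehat{bd}\big\|_{L^2}\le C_pw_x\Big(\frac1s+\frac1x\Big)\|c\|_x\le C_pw_x\frac{\|c\|_x}{sr_x}.
\]
Interpolating by H\"older's inequality proves \eqref{I3}.
\end{proof}

\subsection{Choice of the parameters}

We set
\[
m=1+\frac{2-\lambda}\gamma,\qquad p=3m+3 .
\]
This is possible because $\gamma$ does not depend on $p$. Next we fix $\delta$ so small that the part of \eqref{I12} that is quadratic in $d$ is at most $E/(2(1-\lambda)t)$. By Young's inequality, for every $\eps>0$ all other terms in Lemma \ref{L.terms} are together bounded by
\begin{equation}\label{rest}
\frac1t\sum_xw_x\Omega_x\Big[\eps\|d\|_x^2+C_\eps\,r_x^{-2m}s^{-2}\|c\|_x^2\Big].
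\end{equation}
We now use Nash's inequality in the form
\[
\|c\|_x^2\le C\big(l^2\|d\|_x^2+l^{-1}x^{-2}\big)\qquad\mbox{for } 0<l\le x .
\]
To see it, split $[x/8,8x]$ into intervals of length comparable to $l$, or into single points if $l<1$. Then apply Poincar\'e's inequality on each piece and use $\sum_{k\ge x/8}c_k\le8/x$.

With $l=\eps'sr_x^m$ and $\eps'$ small, the bracket in \eqref{rest} is at most
\[
2\eps\|d\|_x^2+C_\eps\,s^{-5}\,r_x^{-3m}(x/s)^{-2}.
\]
The quantity $w_x\Omega_xr_x^{-3m}(x/s)^{-2}$ is at most $x/s$ for $x\le s$ and at most $(x/s)^{\beta-2}$ for $x\ge s$. Its sum over dyadic $x$ is therefore bounded. Since also $\sum_xw_x\Omega_x\|d\|_x^2\le C\tilde E$, a small choice of $\eps$ gives
\[
I_1+I_2+I_3+I_4\le\frac{\tilde E}{(1-\lambda)t}+\frac{Cs^{-5}}t .
\]
Together with \eqref{energy} and \eqref{damping} this shows that
\[
t\dot E\le-\frac6{1-\lambda}E+Cs^{-5},\qquad\mbox{that is,}\qquad\frac d{ds}\big(s^6E\big)\le C .
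\]
Hence $E\le Cs^{-5}$ for $t\ge1$, which is Theorem \ref{T.H1}.\qed

\section{Proof of Theorem \ref{T.LLT}}\label{S.LLT}

\subsection{Compactness}

Theorem \ref{T.H1} implies
\[
\int_0^\infty\min(x,1)^p|f_t'(x)|^2\,dx\le C\qquad\mbox{for } t\ge1 .
\]
So the $f_t$ are uniformly H\"older continuous with exponent $\frac12$ on each $[a,\infty)$. The measure $xf_t\,dx$ is obtained by spreading each mass $\mu_k$ over $[(k{-}1)/s,(k{+}1)/s]$, and thus has total mass one. Averaging over $[x,x+\eps]$ we get $f_t(x)\le C_a\eps^{1/2}+(x\eps)^{-1}$, and hence $f_t(x)\le C_ax^{-1/3}$ for $x\ge a$.

The Arzel\`a--Ascoli theorem now gives subsequences that converge uniformly on each $[a,\infty)$ to a limit in $H^1_{loc}$. By Lemma \ref{L.upper} no mass escapes to zero or infinity. Therefore the convergence also holds in $L^1(x\,dx)$, and the limit has mass one.

\subsection{Positivity}

Let $f_{t_n}\to\Phi$ and $s_n=s(t_n)$. For $\tau\in[\frac12,1]$ let $g_n(\tau,\cdot)$ be the piecewise linear function with $g_n(\tau,k/s_n)=s_n^2c_k(\tau t_n)$. Passing to a subsequence, we may assume that $g_n(\frac12,\cdot)\to\Psi$. By Lemma \ref{L.survival}, the open set $\{\Psi>0\}$ contains arbitrarily small numbers. Consequently every $x>0$ is a finite sum of its elements. The sets
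\[
U_\tau=\Big\{x>0:\ \liminf_{n\to\infty}\ \inf_{\tau\le\tau'\le1}g_n(\tau',x)>0\Big\}
\]
increase with $\tau$. To prove $\Phi>0$ it therefore suffices to show that
\begin{equation}\label{claims}
\{\Psi>0\}\subset U_{1/2},\qquad U_\tau+U_\tau\subset U_{\tau'}\quad\mbox{for }\tau<\tau' .
\end{equation}

At grid points $x=k/s_n$ in a fixed compact subset of $(0,\infty)$, and for small $\delta$, equation \eqref{smolu} gives
\begin{equation}\label{super}
\partial_\tau g_n\ge\mathcal Sg_n-Mg_n+\Gamma_n .
\end{equation}
Here $M=M(\delta)$ bounds the rate of loss to partners $j>\delta s_n$, the term $\Gamma_n\ge0$ is the rescaled gain from pairs in which both sizes exceed $\delta s_n$, and
\[
\mathcal Sg(x)=t_n\sum_{j\le\delta s_n}c_j\big[K(k{-}j,j)\,g(x-j/s_n)-K(k,j)\,g(x)\big].
\]
By \eqref{moments}, $|\mathcal Sg|\le C\delta^{1-\beta}\|g\|_{W^{1,\infty}}$. The operator $\mathcal S$ is triangular with nonnegative off-diagonal entries, so \eqref{super} has a comparison principle.

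Let $\Psi(x_0)>0$. Choose a tent function $\omega$ centered at $x_0$, of height $\eps$, with $\omega\le g_n(\frac12,\cdot)$ for large $n$. Then choose $\delta$ so small that $|\mathcal S(\omega-\eps\sigma)_+|\le\eps$ for all $\sigma\ge0$. With $\sigma=\tau-\frac12$, the function $e^{-M\sigma}(\omega-\eps\sigma)_+$ is a subsolution wherever it is positive. It therefore lies below $g_n$ on the grid, and $x_0\in U_{1/2}$.

Now let $x_0=x_1+x_2$ with $x_1,x_2\in U_\tau$. By equicontinuity, $\Gamma_n\ge\eps$ near $x_0$ at all times in $[\tau,1]$. The number $\eps>0$ and the neighborhood do not depend on small $\delta$ or large $n$. Choose a tent function $\omega$ of height $\eps$ centered at $x_0$ and supported in this neighborhood, and then $\delta$ as before. With $\sigma=\tau'-\tau$, the function $\sigma e^{-M\sigma}(\omega-\eps\sigma)_+$ is a subsolution wherever it is positive. This proves \eqref{claims}.

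Thus every limit is positive. The two-sided bound in (a) follows by compactness.

\subsection{Convergence}

Under the assumption of (b), all limits $\Phi$ have the same mass distribution and hence coincide. So $f_t\to\Phi$, and
\[
\Delta(t):=\sup_x\Big|F(t,xs)-\int_0^xy\Phi\,dy\Big|\to0 .
\]
Each $\mu_k$ is at most $2\Delta$, and therefore $|\int_x^{x+\eps}y(f_t-\Phi)\,dy|\le C\Delta$. H\"older continuity gives
\[
|f_t(x)-\Phi(x)|\le C_a\big(\eps^{1/2}+\Delta/\eps\big)\qquad\mbox{for } x\ge a ,
\]
and the choice $\eps=\Delta^{2/3}$ yields \eqref{LLT}.

Finally let $K$ be homogeneous and $\varphi\in C^1_c(0,\infty)$. With $n_t=s\sum_kc_k\delta_{k/s}$,
\[
t\frac d{dt}\int\varphi\,dn_t=\frac1{1-\lambda}\int(\varphi-x\varphi')\,dn_t+\frac12\iint K\big(\varphi(x{+}y)-\varphi(x)-\varphi(y)\big)\,dn_t\,dn_t .
\]
For $y\le x$ the last integrand is bounded by $C\mathbf 1_{x\ge a}x^\beta y^\alpha\min(y,1)$ for some $a>0$. By \eqref{moments} the region $y\le\delta$ contributes at most $C\delta^{1-\beta}$, and elsewhere the integrand is bounded by $C_\delta xy$. Since $x\,n_t\to x\Phi\,dx$ weakly, the right hand side converges to the same expression with $\Phi$ in place of $n_t$. As $\int\varphi\,dn_t$ is bounded, this limit is zero, which is \eqref{profile}.\qed

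\section{Appendix: Proof of Corollary \ref{C.sum}}

Here $\alpha=0$ and $\beta=\lambda$. By Theorem \ref{T.LLT} it suffices to show that the rescaled mass distribution has a weak limit that does not depend on the data. We use a relative entropy of Laplace transforms; for Lyapunov functionals in the case of the constant kernel see \cite{LM05}.

As in \cite{MP04}, let $\phi(t,q)=\sum_k(1-e^{-qk})c_k(t)$. Then $\partial_t\phi=-\phi\,\mathcal D\phi$, where
\[
\mathcal D\phi(q):=\frac\lambda{\Gamma(1-\lambda)}\int_0^\infty\frac{\phi(q)+\phi(r)-\phi(q+r)}{r^{1+\lambda}}\,dr=\sum_kk^\lambda(1-e^{-qk})c_k\in[0,q^{1-\lambda}].
\]
By \eqref{moments}, $\phi\le\min(q,Cq^\lambda/t)$. The functions $a\phi(a^{1-\lambda}t,q/a)$ satisfy the same equation and the same bounds. They are increasing and concave in $q$, and at $t=0$ they tend to $q$ as $a\to\infty$. They are precompact for locally uniform convergence, and by dominated convergence each limit satisfies
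\[
\phi(t,q)=q\exp\Big(-\int_0^t\mathcal D\phi(t',q)\,dt'\Big).
\]
We have to show that two such limits $\phi_1,\phi_2$, possibly for different data, are equal.

Set $w=\phi_1-\phi_2$, $h=\log(\phi_1/\phi_2)$ and
\[
\eta=\phi_2(e^h-1-h)\ge0,\qquad\mathcal H(t)=\int_0^\infty\eta\,q^{\lambda-3}\,dq .
\]
Since $|h|\le tq^{1-\lambda}$, we have $\eta\le Cq(qs)^{2-2\lambda}$ for $qs\le1$. For $qs\ge1$ we have $e^{-1}\le s\phi_i\le C(qs)^\lambda$, and thus $\eta\le Cs^{-1}(qs)^\lambda(1+\log qs)$. It follows that $\mathcal H(t)\le Ct$. Moreover,
\[
\partial_t\eta=-w\,\mathcal Dw-\eta\,\mathcal D\phi_2\le-w\,\mathcal Dw .
\]

The function $v=w/q$ is bounded, Lipschitz in $\log q$ and integrable with respect to $dq/q$. As $\mathcal D$ annihilates linear functions,
\[
\mathcal Dw(q)=\frac{\lambda\,q^{1-\lambda}}{\Gamma(1-\lambda)}\int_0^\infty\big(v(q)-v(qu)\big)n(u)\,\frac{du}u,\qquad
n(u)=u^2\Big[\frac{\mathbf 1_{u>1}}{|u-1|^{1+\lambda}}-\frac1{u^{1+\lambda}}\Big].
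\]
Therefore
\[
\int_0^\infty w\,\mathcal Dw\,q^{\lambda-3}dq=\frac\lambda{2\Gamma(1-\lambda)}\int_1^\infty\big(n(u)+n(1/u)\big)\int_0^\infty\big(v(q)-v(qu)\big)^2\,\frac{dq}q\,\frac{du}u .
\]
For $u>1$ and $\lambda\le\frac12$ we have
\[
n(u)+n(1/u)\ge(1+\lambda)u^{-\lambda}-u^{\lambda-1}\ge0 .
\]
So $\mathcal H$ is nonincreasing, and $\mathcal H(t)\le Ct$ forces $\phi_1=\phi_2$.

Consequently $s\phi(t,q/s)$ converges as $t\to\infty$ to a limit that is independent of the data. By concavity so does its derivative in $q$, which is the Laplace transform of the rescaled mass distribution. Together with the tightness from Lemma \ref{L.upper}, this gives the weak convergence.\qed

\end{document}
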